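\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\nn}{\mathsf n}
\newcommand{\lec}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Analyticity at the inflow]{The inviscid inflow-outflow problem: analyticity at the inflow and the sharp decay rate of the flux}
\author{Claude}
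\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible Euler equations in a bounded domain when only the normal velocity $g$ is given on the boundary. In every dimension, we prove local existence and uniqueness assuming that the domain and the data are analytic only near the inflow set, with $g$ merely integrable in time. In $2$D, for bounded vorticities that are analytic near the boundary, we prove global existence if $g$ decays like $\exp(-Ke^{\kappa t})$, where $K$ is large and $\pi\kappa$ is the oscillation of the initial vorticity near $\overline\Omega$. In this class, neither the double exponential nor the constant $\pi$ can be improved.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the flow of an ideal fluid through a container with permeable walls. Let $\Omega$ be a smooth bounded domain in $\R^d$, where $d\ge2$, or the periodic channel $\TT\times(0,1)$, where $\TT=\R/2\mathbb Z$. Given a flux $g(t,x)$ with $\int_{\p\Omega}g=0$, we consider
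\begin{equation}\label{euler}
\begin{split}
\p_tu+u\cdot\nabla u+\nabla p&=0,\qquad \nabla\cdot u=0\quad\text{in }\Omega,\\
u\cdot\nn&=g\quad\text{on }\p\Omega,
\end{split}
\end{equation}
where $\nn$ is the outer unit normal.

The fluid that enters through $\{g<0\}$ carries a vorticity which \eqref{euler} does not specify. The classical theory therefore adds a boundary condition on this set; see Yudovich~\cite{Y2}, Antontsev, Kazhikhov, and Monakhov~\cite{AKM}, and Gie, Kelliher, and Mazzucato~\cite{GKM}. Kukavica, O\.za\'nski, and Sammartino~\cite{KOS} discovered that analyticity can take the place of that condition. Their main theorem gives a unique local solution if the whole boundary is analytic, $g=\overline u\cdot\nn$, and $u(0)$, $\overline u$, $\p_t\overline u$ are analytic on $\overline\Omega$. In $2$D, they obtain a global solution if the analytic norms of $\overline u$ and $\p_t\overline u$ are at most
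\begin{equation}\label{quadruple}
\bigl(B\exp\exp\exp\exp(Bt)\bigr)^{-1}
\end{equation}
for a large $B$. More recently, Kukavica, O\.za\'nski, and Xu~\cite{KOX} showed that uniqueness is lost in every Gevrey class of order greater than one. Thus analyticity cannot be weakened to Gevrey regularity. We ask instead \emph{where} it is needed, and what the correct rate in \eqref{quadruple} is.

We first fix the notation. For a compact set $\Gamma\subset\overline\Omega$, let $\Gamma^r\coloneqq\{\zeta\in\CC^d:\dist(\zeta,\Gamma)<r\}$ and
\[
\|f\|_{A(r;\Gamma)}\coloneqq\inf\Bigl\{\sup_{\Gamma^r}|F| : F\text{ is holomorphic in }\Gamma^r\text{ and }F=f\text{ on }\Omega\cap\Gamma^r\Bigr\}.
\]
For functions on $\p\Omega$ we use the same symbol, with $\Omega$ and $\Gamma$ replaced by $\p\Omega$ and $\Gamma\cap\p\Omega$ in the definition. We denote by $u_g$ the gradient of the harmonic function with normal derivative $g$, by $\PP$ the Leray projector, and by $\curl v$ the matrix $(\p_jv_i-\p_iv_j)_{ij}$. If $\omega=\curl u$, then $u\cdot\nabla u=\omega u+\nabla|u|^2/2$. Since $\p_tu_g$ is a gradient as well, \eqref{euler} can be written without differentiating $g$ in time. Throughout, $q\in(d,\infty)$ is fixed, and $v_0$ is divergence-free and tangent to $\p\Omega$.

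\begin{definition}\label{D}
Let $g\in L^1(0,T;W^{2-1/q,q}(\p\Omega))$. We call $u=v+u_g$ a \emph{solution} of \eqref{euler} on $[0,T]$ with the datum $v_0$ if $v\in L^\infty(0,T;W^{1,q}(\Omega))$ and
\begin{equation}\label{mild}
v(t)=v_0-\int_0^t\PP(\omega u)\dd t',\qquad \omega\coloneqq\curl v,
\end{equation}
for all $t\in[0,T]$. The solution is \emph{analytic near $\Gamma$} if $\sup_{t\le T}\|v(t)\|_{A(r;\Gamma)}<\infty$ for some $r>0$. For global solutions, these conditions are required for every $T$.
\end{definition}

If $g$ is continuous in time, the initial condition reads $u(0)=v_0+u_g(0)$. Our first result states that analyticity is needed only where the fluid enters.

\begin{theorem}[Local well-posedness with analyticity at the inflow]\label{T1}
Let $d\ge2$, and let $\Gamma\subset\overline\Omega$ be a compact set such that $\p\Omega$ is analytic near $\Gamma\cap\p\Omega$ and $g\ge0$ on $(0,T_0)\times(\p\Omega\setminus\Gamma)$. Assume that, for some $r>0$,
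\[
\|v_0\|_{W^{2,q}(\Omega)}+\|v_0\|_{A(r;\Gamma)}+\int_0^{T_0}\bigl(\|g\|_{W^{2-1/q,q}(\p\Omega)}+\|g\|_{A(r;\Gamma)}\bigr)\dd t<\infty.
\]
Then there is $T\in(0,T_0]$ such that \eqref{euler} has exactly one solution on $[0,T]$ which is analytic near $\Gamma$ and satisfies $v\in L^\infty(0,T;W^{2,q}(\Omega))$.
\end{theorem}

The choice $\Gamma=\overline\Omega$ gives the analytic existence and uniqueness of \cite{KOS}, without any assumption on $\p_tg$. At the other extreme, $\Gamma$ may be the closure of the inflow set, which is allowed to touch the outflow set. The analyticity at the inflow cannot be omitted. Indeed, in the channel $u=(V(x_2-t),1)$ is a solution for every smooth $V$, while the data determine $V$ only on $[0,1]$.

For $g=0$, the propagation of local analyticity up to the boundary is due to Le~Bail~\cite{LB}, and Kukavica, Lombardo, and Sammartino~\cite{KLS} constructed solutions in the half-space that are analytic only near the boundary. In that case the Sobolev theory already provides the solution. Here the Sobolev estimate needs the analytic one to control the incoming vorticity, and the analytic estimate needs the Sobolev one because the velocity is nonlocal. We close this loop with a localized div-curl estimate (Lemma~\ref{Ldivcurl}) which loses neither the radius of analyticity nor any part of the region where it holds.

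Our second result replaces the four exponentials in \eqref{quadruple} by two. In $2$D we identify $\omega$ with the scalar $\p_1v_2-\p_2v_1$, so that the product in \eqref{mild} becomes $\omega u^\perp$, where $u^\perp=(-u_2,u_1)$.

\begin{theorem}[Global well-posedness in $2$D]\label{T2}
Let $d=2$, let $\p\Omega$ be analytic, and let $\Gamma$ be either $\p\Omega$ or $\overline\Omega$. Assume that $\omega_0=\curl v_0$ is bounded and $\|\omega_0\|_{A(r;\Gamma)}<\infty$ for some $r>0$. Let $\kappa>0$ be such that $\omega_0$, continued analytically to some neighborhood of $\overline\Omega$, takes values in an interval of length $\pi\kappa$. Then there is $\tau_0>0$ with the following property. If a $C^1$ function $\tau\colon[0,\infty)\to(0,\tau_0]$ and the flux satisfy
\begin{equation}\label{fluxcond}
-\dot\tau\ge\kappa\,\tau\log\frac1\tau
\qquad\text{and}\qquad
\int_0^\infty\frac{\|g(t)\|_{A(\tau(t);\p\Omega)}}{\tau(t)^3}\dd t\le1,
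\end{equation}
then \eqref{euler} has a unique global solution which has bounded vorticity and is analytic near $\p\Omega$. Moreover,
\begin{equation}\label{globalbound}
\sup_{t\ge0}\bigl(\|\omega(t)\|_{L^\infty}+\|\omega(t)\|_{A(\tau(t)^2;\Gamma)}+\|v(t)\|_{A(\tau(t)^2;\Gamma)}\bigr)<\infty.
\end{equation}
\end{theorem}

In particular, taking $\tau(t)=\exp(-\frac14Ke^{\kappa t})$, we see that the solution is global as soon as
\begin{equation}\label{double}
\|g(t)\|_{A(r;\p\Omega)}\le\exp(-Ke^{\kappa t}),\qquad t\geq0,
\end{equation}
for a sufficiently large $K$. Every $\kappa>\pi^{-1}\operatorname{osc}_\Omega\omega_0$ is allowed.

The proof follows the vorticity along complex trajectories, as Bardos, Benachour, and Zerner~\cite{BBZ,BB} did for flows without flux; the double exponential bound on the radius of analyticity goes back to \cite{BBZ}. To include the flux and to find the constant, we use the complex representation of Vekua~\cite{V} and the reflection method of Lewy~\cite{L}. They express the complex velocity through the real one, up to an error of the size of the radius. The radius then obeys the same log-Lipschitz law as the distance between two real particles.

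The last result shows that Theorem~\ref{T2} is sharp. In both of its parts, Theorem~\ref{T2} applies with $\kappa=2/\pi$.

\begin{theorem}[Optimality of the rate]\label{T3}
Let $\Omega=\TT\times(0,1)$.

\noindent{\rm(i)} There is $v_0$, with $|\omega_0|\le1$ and $\omega_0=0$ near $\p\Omega$, such that the following holds. Let $g=-\mu(t)\nn_2$, where $0\le\mu\in L^1(0,T)$. If there is a solution on $[0,T]$ which has bounded vorticity and is analytic near $\p\Omega$, then
\begin{equation}\label{necessary}
\int_t^T\mu\le\exp(-e^{2t/\pi})\qquad\text{for all }t\in[0,T].
\end{equation}

\noindent{\rm(ii)} For every $\kappa'<2/\pi$ there is $v_0$, analytic on $\TT\times\R$ and with $|\omega_0|\le1$ there, such that the solution with $g=0$ satisfies $\|\omega(t)\|_{A(r;\p\Omega)}\ge\frac r2\exp(e^{\kappa't})$ for all $t,r>0$.
\end{theorem}

For the datum in (i) and $\mu(t)=\varepsilon\exp(-Ke^{2t/\pi})$, the solution is thus global for all $\varepsilon\in(0,1]$ if $K$ is large, and for no $\varepsilon>0$ if $K<1$. Hence \eqref{double} is optimal up to the value of $K$. The proof adapts the hyperbolic flow of Kiselev and \v Sver\'ak~\cite{KS}, with the roles of the wall and of the symmetry axis exchanged in (i). The constant $2/\pi$ was identified by Zlato\v s~\cite{Z} as the maximal double exponential rate for the vorticity gradient in the half-plane, and (ii) is a version of these results for analytic data.

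The vorticity in (i) is discontinuous inside $\Omega$. For data analytic on all of $\overline\Omega$, part (ii) shows that the constant $\pi$ in Theorem~\ref{T2} is still optimal, since \eqref{globalbound} would fail otherwise. We do not know whether, for such data, global existence alone can hold under a slower decay of the flux.

\section{Local well-posedness}\label{sec_local}

This section contains the proof of Theorem~\ref{T1}. We write
\[
N_0\coloneqq\|v_0\|_{W^{2,q}}+\|v_0\|_{A(r;\Gamma)},\qquad
G(t)\coloneqq\|g(t)\|_{W^{2-1/q,q}}+\|g(t)\|_{A(r;\Gamma)}.
\]

\subsection{Preliminaries}
We use three standard facts: $\PP$ is bounded on $L^q$, $\|u_g\|_{W^{2,q}}\lec G$, and
\begin{equation}\label{hodge}
\|v\|_{W^{k+1,q}}\lec\|\curl v\|_{W^{k,q}}+\|v\|_{L^q},\qquad k=0,1,
\end{equation}
for divergence-free $v$ tangent to $\p\Omega$; see~\cite{BoB}. The Lie derivative of an antisymmetric matrix field $\theta$, viewed as a $2$-form, is
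\[
(\LL_u\theta)_{ij}\coloneqq u_k\p_k\theta_{ij}+\theta_{ik}\p_ju_k+\theta_{kj}\p_iu_k.
\]
If $\theta$ is closed, then $\LL_u\theta=\curl(\theta u)$. In particular, \eqref{mild} implies $\p_t\omega+\LL_u\omega=0$.

Near a point $x_0\in\Gamma\cap\p\Omega$, after a rotation, we flatten the boundary by the chart
\[
x=x_0+\delta\bigl(\xi',\xi_d+\gamma(\xi')\bigr),\qquad \xi=(\xi',\xi_d),
\]
where $\gamma(0)=0$ and $\nabla\gamma(0)=0$, and we set $B_s\coloneqq\{|\xi|<s,\ \xi_d>0\}$. As $\delta\to0$, the analytic function $\gamma$ tends to zero uniformly on bounded subsets of $\CC^{d-1}$. Near $x_0\in\Gamma\cap\Omega$ we use $x=x_0+\delta\xi$ and $B_s\coloneqq\{|\xi|<s\}$. In a chart, functions are regarded as functions of $\xi$, while vectors and matrices keep their Cartesian components. For $s\in[\frac12,1]$, let $\rho_s\coloneqq s-|\xi|$ and
\[
\|f\|_{X(s)}\coloneqq\sum_{\beta}c_\beta\|\rho_s^{|\beta|}\p^\beta f\|_{L^q(B_s)},\qquad
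c_\beta\coloneqq\frac{\epsilon^{|\beta|+\beta_d}}{|\beta|!},\qquad
\|f\|_{Y(s)}\coloneqq\|f\|_{X(s)}+\|\nabla f\|_{X(s)},
\]
where $\epsilon\in(0,1]$ and the norm of a vector is the sum of the norms of its components. We write $X_\infty(s)$ when $L^q$ is replaced by $L^\infty$. The weights $\rho_s^{|\beta|}$ are in the spirit of Morrey and Nirenberg~\cite{MN}, and the extra factor $\epsilon^{\beta_d}$ is used as in~\cite{KOS}.

\begin{lemma}[Product and Cauchy estimates]\label{Lbasic}
For $\frac12\le s\le1$ we have
\begin{gather}
\sum_{\beta\ne0}c_\beta|\beta|\,\|\rho_s^{|\beta|-1}\p^\beta f\|_{L^q(B_s)}\le\epsilon\|\nabla f\|_{X(s)},\label{shift}\\
\|fh\|_{X(s)}\le\|f\|_{X_\infty(s)}\|h\|_{X(s)},\qquad \|f\|_{X_\infty(s)}\lec\|f\|_{Y(s)},\label{product}\\
\|f\|_{Y(s)}\lec_\epsilon(s'-s)^{-1}\|f\|_{X(s')},\qquad s<s'\le1.\label{cauchy}
\end{gather}
\end{lemma}

\begin{proof}
The number $c_{\beta+e_j}(|\beta|+1)$ equals $\epsilon c_\beta$ for $j<d$ and $\epsilon^2c_\beta$ for $j=d$. This gives \eqref{shift}, and it shows that the sum in \eqref{shift} is at least $\epsilon^2\|\p_jf\|_{X(s)}$ for each $j$. Then \eqref{cauchy} follows from $k(s'-s)\rho_s^{k-1}\le\rho_{s'}^k$. The first inequality in \eqref{product} follows from the Leibniz rule and $\binom\beta\alpha\le\binom{|\beta|}{|\alpha|}$. For the second, apply the embedding $W^{1,q}(B_s)\subset L^\infty(B_s)$ to $\rho_s^{|\beta|}\p^\beta f$ and use \eqref{shift}.
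\end{proof}

\subsection{The div-curl estimate}

\begin{lemma}[Localized div-curl estimate]\label{Ldivcurl}
If $\epsilon=\epsilon(d,q)$ and then $\delta$ are sufficiently small, every divergence-free $u\in W^{1,q}(\Omega)$ with $u\cdot\nn=g$ satisfies
\[
\|u\|_{Y(s)}\lec\|\curl u\|_{X(s)}+\|g\|_{A(r;\Gamma)}+\|u\|_{W^{1,q}(B_s)},
\]
uniformly in $s\in[\frac12,1]$.
\end{lemma}

\begin{proof}
We treat a boundary chart; for an interior chart, set $\gamma=0$ and omit the boundary condition. If the right-hand side is finite, elliptic regularity shows that $u$ is smooth on $\overline{B_{s'}}$ for $s'<s$. We may therefore carry out the computation at the level $s'$, with all sums restricted to $|\beta|\le n$, and then let $n\to\infty$ and $s'\uparrow s$. The inequalities \eqref{shift} and \eqref{product} hold for such truncated sums, and the absorbed terms are finite. We suppress this in the notation.

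Let $L=(\operatorname{div}_\xi,\curl_\xi)$. Then $F\coloneqq Lu$ is the sum of $(0,\delta\curl u)$ and of terms $\pm\p_i\gamma\,\p_du_j$. The boundary condition reads $u_d=b$ on $\{\xi_d=0\}$, where
\[
b\coloneqq\nabla\gamma\cdot u'-g\sqrt{1+|\nabla\gamma|^2}
\]
and $g$ stands for a holomorphic extension. By \eqref{product} and the Cauchy inequalities,
\begin{equation}\label{Fb}
\|F\|_{X(s)}+\|\nabla b\|_{X(s)}\le C\bigl(\|\curl u\|_{X(s)}+\|g\|_{A(r;\Gamma)}\bigr)+o(1)\|u\|_{Y(s)}\quad\text{as }\delta\to0.
\end{equation}

If $U,h\in W^{1,q}(\R^d_+)$ have bounded supports and $U_d=h$ on $\{\xi_d=0\}$, then $\|\nabla U\|_{L^q}\lec\|LU\|_{L^q}+\|\nabla h\|_{L^q}$. This is the Calder\'on--Zygmund inequality for $U-he_d$, with the last component reflected oddly and the others evenly. For $\beta\ne0$ with $\beta_d=0$, we apply it to $U=\rho_s^{|\beta|}\p^\beta u$ and $h=\rho_s^{|\beta|}\p^\beta b$, extended by zero. The terms in which a derivative falls on the weight are summed by \eqref{shift}, and so
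\[
\sum_{\beta_d=0}c_\beta\|\rho_s^{|\beta|}\p^\beta\nabla u\|_{L^q}
\lec\|\nabla u\|_{L^q(B_s)}+\|F\|_{X(s)}+\|\nabla b\|_{X(s)}+\epsilon\|\nabla u\|_{X(s)}.
\]
If $\beta_d\ge1$ and $i<d$, then $c_\beta\p^\beta\p_iu=\epsilon c_{\alpha}\p^{\alpha}\p_du$, where $\alpha=\beta-e_d+e_i$. Also, $\p_du$ is a linear combination, with constant coefficients, of the components of $F$ and of $\p_1u,\dots,\p_{d-1}u$. Hence
\[
\sum_{\beta_d\ge1}c_\beta\|\rho_s^{|\beta|}\p^\beta\nabla u\|_{L^q}\lec\|F\|_{X(s)}+\epsilon\|\nabla u\|_{X(s)}.
\]
Finally, $\|u\|_{X(s)}\le\|u\|_{L^q(B_s)}+\epsilon\|\nabla u\|_{X(s)}$ by \eqref{shift}. The constants in these three inequalities depend only on $d$ and $q$. We add them, fix $\epsilon$ to absorb the terms $\epsilon\|\nabla u\|_{X(s)}$, and then take $\delta$ small to absorb the last term in \eqref{Fb}.
\end{proof}

We fix finitely many such charts, so that the sets $\{|\xi|<\frac14\}$ cover $\Gamma$. From now on the norms $X(s)$ and $Y(s)$ are summed over the charts, and constants may depend on the charts. Taking each $\delta$ small compared with $r$, we have
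\begin{equation}\label{compare}
\|f\|_{Y(1)}+\|\nabla f\|_{Y(1)}\lec\|f\|_{A(r;\Gamma)},\qquad
\|f\|_{A(r_1;\Gamma)}\lec\|f\|_{Y(1/2)}
\end{equation}
for some $r_1\in(0,r)$. The first bound follows from the Cauchy inequalities. The second follows by summing the Taylor series, since \eqref{product} gives $|\p^\beta f|\lec|\beta|!\,(\epsilon^2\rho_s)^{-|\beta|}\|f\|_{Y(s)}$ in $B_s$. By \eqref{product} we also have
\begin{equation}\label{lie}
\|\LL_u\theta\|_{X(s)}\lec\|u\|_{Y(s)}\|\theta\|_{Y(s)}.
\end{equation}

\subsection{The linear problem}
Let $\mathcal N\coloneqq\R^d\cap\Gamma^{r_1/2}$, and let $\chi\in C_c^\infty(\R^d\cap\Gamma^{r_1})$ equal $1$ on $\mathcal N$. We extend functions from $\Omega$ to $\R^d$ (to $\TT\times\R$ for the channel) by
\[
Ef\coloneqq\chi\tilde f+(1-\chi)E_0f,
\]
where $\tilde f$ is the analytic continuation and $E_0$ is a Sobolev extension operator. By \eqref{compare},
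\[
\|Ef\|_{W^{k,q}}\lec\|f\|_{W^{k,q}}+\|f\|_{Y(1/2)},\qquad k\le2.
\]

Given a function $m>0$ with $\int_0^Tm\le\frac14$, let $s(t)\coloneqq1-\int_0^tm$. As in Asano's proof of the Cauchy--Kovalevskaya theorem~\cite{A}, we use the norm
\[
\|\theta\|_*\coloneqq\sup_{t\le T}\ \sup_{1/2\le s<s(t)}\Bigl(\|\theta(t)\|_{X(s)}+(s(t)-s)^{1/2}\|\theta(t)\|_{Y(s)}\Bigr),
\]
which controls $\|\theta(t)\|_{X(s(t))}$ by monotone convergence. Suppose that $\|f(t)\|_{X(s)}\le m(t)(s(t)-s)^{-1/2}$ for all $s<s(t)$. Then $\|\int_0^tf\|_{X(s)}\lec1$, and \eqref{cauchy} with $s'=(s+s(t'))/2$ gives
\[
\Bigl\|\int_0^tf\Bigr\|_{Y(s)}\lec\int_0^t\frac{m(t')\dd t'}{(s(t')-s)^{3/2}}\lec(s(t)-s)^{-1/2}.
\]
Together with \eqref{lie}, this proves
\begin{equation}\label{asano}
\Bigl\|\int_0^t\LL_u\theta\dd t'\Bigr\|_*\lec\|\theta\|_*\operatorname*{ess\,sup}_{t\le T}\frac{\|u(t)\|_{Y(s(t))}}{m(t)}.
\end{equation}

\begin{lemma}[Transport of the vorticity]\label{Llinear}
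Assume that $u\cdot\nn\ge0$ on $\p\Omega\setminus\Gamma$ and $\|u(t)\|_{W^{2,q}}+\|u(t)\|_{Y(s(t))}\le\eta\,m(t)$, where $\eta$ is a sufficiently small constant. Then the solution of
\begin{equation}\label{linear}
\p_t\theta+\LL_{Eu}\theta=0\quad\text{in }\R^d,\qquad\theta(0)=\curl Ev_0,
\end{equation}
is closed, and $\sup_{t\le T}\|\theta\|_{W^{1,q}}+\|\theta\|_*\lec N_0$.
\end{lemma}

\begin{proof}
We have $\int_0^T\|Eu\|_{W^{2,q}}\lec\eta$, and $\theta(t)$ is the push-forward of $\theta(0)$ by the flow of $Eu$. Thus it is closed, and the $W^{1,q}$ bound is the usual transport estimate. In each chart, \eqref{compare}, \eqref{asano}, and a Neumann series give a solution of $\tilde\theta=\curl v_0-\int_0^t\LL_u\tilde\theta$ with $\|\tilde\theta\|_*\lec N_0$. It remains to show that $\theta(t)=\tilde\theta(t)$ in $B_{s(t)}$.

Consider the trajectory of $Eu$ on $[0,t]$ ending at a point $x\in B_{s(t)}$. Its length is $O(\eta)$. We claim that it lies entirely in $\Omega$ or entirely in $\mathcal N$. If not, it stays within $O(\eta)$ of $\p\Omega$ and at a distance at least $r_1/4$ from $\Gamma$, so that $u\cdot\nn\ge0$ at the nearest boundary points. After its last visit to $\p\Omega$, its distance $h$ to $\p\Omega$ then satisfies $\dot h\le\|\nabla u\|_{L^\infty}h$. This forces $h=0$, which contradicts $x\in\Omega$.

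In the variable $\xi$ the speed is at most $m/2$. Hence a trajectory which lies in $\Omega$ belongs to $B_{s(t')}$ at time $t'$, with $\rho_{s(t')}$ bounded from below. In both cases, therefore, $Eu(t')$ is holomorphic and $O(m(t'))$ in a complex ball of a fixed radius around the trajectory, and $\theta(0)$ is analytic near its starting point. It follows that the flow, and with it $\theta(t)$, is analytic near $x$.

If $x$ is close to $\xi=e_d/4$, then the trajectory stays in a compact subset of $B_{1/2}$. Along it, $\theta$ and $\tilde\theta$ solve the same linear ODE with the same initial value. Thus the analytic functions $\theta(t)$ and $\tilde\theta(t)$ agree on an open subset of the connected set $B_{s(t)}$, and so on all of it.
\end{proof}

\subsection{Uniqueness}
The next statement is also used in Sections~\ref{sec_global} and~\ref{sec_sharp}.

\begin{prop}[Uniqueness]\label{Punique}
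Let $\Omega$, $\Gamma$, and $g$ be as in Theorem~\ref{T1}. Let $u_1$, $u_2$ be solutions with the same datum, both analytic near $\Gamma$. If $\sup_t\|\nabla v_1\|_{L^k}\le Ck$ for all $k\in[2,\infty)$, then $u_1=u_2$.
\end{prop}

\begin{proof}
It suffices to prove this on a short time interval. We choose the charts for a radius $r$ that works for $v_1$, $v_2$, and $g$. Then $\|\omega_i\|_{Y(1)}\lec1$ and $\|u_i\|_{Y(1)}\lec1+G$, by \eqref{compare} and Lemma~\ref{Ldivcurl}. Set
\[
w\coloneqq v_1-v_2,\qquad\theta\coloneqq\curl w,\qquad y(t)\coloneqq\sup_{t'\le t}\|w(t')\|_{L^2},\qquad m\coloneqq M(1+G).
\]
Fix $t_1$ with $s(t_1)\ge\frac34$, and let
\[
H\coloneqq\sup_{t\le t_1}\ \sup_{1/2\le s<s(t)}(s(t)-s)^d\|\theta(t)\|_{X(s)}<\infty.
\]
The local version of \eqref{hodge}, rescaled to balls of radius comparable to $s'-s$, gives
\[
\|w\|_{W^{1,q}(B_s)}\lec\|\theta\|_{L^q(B_{s'})}+(s'-s)^{-d}\|w\|_{L^2}.
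\]
With $s'=(s+s(t))/2$, Lemma~\ref{Ldivcurl} and \eqref{cauchy} then yield
\[
\|w(t)\|_{Y(s)}+\|\theta(t)\|_{Y(s)}\lec(s(t)-s)^{-d-1}(H+y(t_1)),\qquad t\le t_1.
\]
Since $\theta(t)=-\int_0^t(\LL_{u_1}\theta+\LL_w\omega_2)$, we get from \eqref{lie}
\[
\|\theta(t)\|_{X(s)}\lec(H+y(t_1))\int_0^t\frac{(1+G)\dd t'}{(s(t')-s)^{d+1}}\lec\frac{H+y(t_1)}{M(s(t)-s)^d}.
\]
For large $M$ this gives $H\le y(t_1)$. Consequently,
\[
\|w(t_1)\|_{L^\infty(\Gamma)}\lec\|w(t_1)\|_{Y(1/2)}\lec y(t_1)
\]
for all small $t_1$. This bound controls the boundary term in the energy identity, because $g\ge0$ outside $\Gamma$:
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2=-\int_{\p\Omega}g|w|^2-2\int_\Omega(w\cdot\nabla u_1)\cdot w\lec Gy^2+ky^{2-2/k}.
\]
Here we also used $\|\nabla u_g\|_{L^\infty}\lec G$, H\"older's inequality, and the boundedness of $w$. As in Yudovich's argument~\cite{Y1}, we choose $k=\log(1/y)$. Then $y(t)^2\lec\int_0^t(1+G)y^2\log(1/y)$ for small $t$, and Osgood's lemma gives $y=0$.
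\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
By Proposition~\ref{Punique}, only the existence remains. Let $m\coloneqq M(R+G)$, where $R,M\ge1$, and take $T$ such that $\int_0^Tm\le\frac14$. In particular, $\int_0^T(R+G)\le M^{-1}$. Let $\mathcal K$ be the set of all $v\in C([0,T];L^q)$ which are divergence-free, tangent to $\p\Omega$, and satisfy
\[
\|v(t)\|_{W^{2,q}}+\|v(t)\|_{Y(s(t))}\le R,\qquad t\le T.
\]
This set is complete for the norm $\|v\|_Z\coloneqq\sup_t(\|v\|_{W^{1,q}}+\|v\|_{Y(s(t))})$.

For $v\in\mathcal K$, put $u=v+u_g$. Lemma~\ref{Ldivcurl}, applied to $u_g$, gives $\|u\|_{W^{2,q}}+\|u\|_{Y(s(t))}\lec m/M$. Thus Lemma~\ref{Llinear} applies if $M$ is large. With $\theta$ given by \eqref{linear}, we define
\[
v^+(t)\coloneqq v_0-\int_0^t\PP(\theta u)\dd t'.
\]
Since $\theta$ is closed, $\curl v^+=\theta$ in $\Omega$. Moreover, $\|v^+\|_{L^q}\lec N_0$. By \eqref{hodge} and Lemma~\ref{Ldivcurl},
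\[
\|v^+\|_{W^{2,q}}+\|v^+\|_{Y(s(t))}\le CN_0,
\]
where $C\ge1$ does not depend on $R$ and $M$. We set $R=CN_0+1$, so that $v^+\in\mathcal K$.

For $v_1,v_2\in\mathcal K$, the difference $\theta_1-\theta_2$ vanishes initially and satisfies
\[
(\p_t+\LL_{Eu_1})(\theta_1-\theta_2)=-\LL_{E(v_1-v_2)}\theta_2.
\]
The $L^q$ norm of the right-hand side is $O(R\|v_1-v_2\|_Z)$, and so $\sup_t\|\theta_1-\theta_2\|_{L^q}\lec M^{-1}\|v_1-v_2\|_Z$. By the definition of $v^+$, the same bound holds for $\sup_t\|v_1^+-v_2^+\|_{L^q}$. Next, \eqref{asano} and $m\ge MR$ give
\[
\|\theta_1-\theta_2\|_*\lec M^{-1}\|\theta_1-\theta_2\|_*+M^{-1}\|v_1-v_2\|_Z.
\]
Using \eqref{hodge} and Lemma~\ref{Ldivcurl} once more, we conclude that $\|v_1^+-v_2^+\|_Z\lec M^{-1}\|v_1-v_2\|_Z$. For large $M$ the map $v\mapsto v^+$ thus has a fixed point. It solves \eqref{mild}, and it is analytic near $\Gamma$ by \eqref{compare}.\qed

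\section{Global solutions in $2$D}\label{sec_global}

We now turn to Theorem~\ref{T2}. We identify $\R^2$ with $\CC$, and a velocity field with $u_1+iu_2$. A divergence-free field then satisfies $\p_zu=\frac i2\omega$.

\subsection{Preliminaries}
Let $z\mapsto z^*$ be the Schwarz reflection, that is, the antiholomorphic involution of a neighborhood of $\p\Omega$ which fixes $\p\Omega$. Let $\nu$ be the holomorphic extension of $\nn$ to this neighborhood. We fix a smooth function $\phi$, negative in $\Omega$ and positive outside $\overline\Omega$, such that $|\phi(z)|=|z-z^*|/2$ near $\p\Omega$ and $|\phi|$ is bounded from below elsewhere. Note that $\nabla\phi=\nn$ on $\p\Omega$. We set $\phi_\Gamma\coloneqq|\phi|$ if $\Gamma=\p\Omega$, and $\phi_\Gamma\coloneqq\max\{\phi,0\}$ if $\Gamma=\overline\Omega$.

We represent $\zeta\in\CC^2$ by the two points $z=\zeta_1+i\zeta_2$ and $w=\overline{\zeta_1-i\zeta_2}$ of the plane. The holomorphic extension of a function $f$ becomes a function $F(z,w)$ which is holomorphic in $(z,\overline w)$ and satisfies $F(x,x)=f(x)$. We call it the \emph{extension} of $f$. Let
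\[
N(z,w)\coloneqq\max\Bigl\{\frac{|z-w|}2,\phi_\Gamma(z),\phi_\Gamma(w)\Bigr\},\qquad D(\sigma)\coloneqq\{N<\sigma\}.
\]
For small $\sigma$ we have $\Gamma^{\sigma/2}\subset D(\sigma)\subset\Gamma^{3\sigma}$.

If $\phi_\Gamma(w)<\sigma$, the slice $\{z:(z,w)\in D(\sigma)\}$ equals $B(w,2\sigma)\cap\{\phi_\Gamma<\sigma\}$. It contains $w$, and also $w^*$ if $w\notin\Omega$. In local coordinates near $\p\Omega$ of which one is $\phi$, small disks are convex and $\{\phi_\Gamma<\sigma\}$ is a strip or a half-plane. Hence each slice is simply connected, and any two of its points are joined in it by a path of length $O(\sigma)$.

Let $I$ be the interval of length $\pi\kappa$ from Theorem~\ref{T2}, and let $M_0\coloneqq\|\omega_0\|_{A(r;\Gamma)}$. Let $M_1$ be the sum of $M_0|\p\Omega|$ and of the absolute values of the circulations of $v_0$ along the components of $\p\Omega$. We say that a divergence-free field $v$, tangent to $\p\Omega$, is \emph{$\sigma$-admissible} if
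\begin{itemize}
\item $\omega=\curl v$ takes values in $I$,
\item $\omega$ has an extension $W$ to $D(\sigma)$ with $|W|\le M_0$,
\item the circulations of $v$ are at most $M_1$ in absolute value.
\end{itemize}
In this section, constants depend only on $\Omega$, $I$, $M_0$, and $M_1$. In particular, they do not depend on the small number $\sigma$.

\subsection{The strain at a given scale}
Suppose that $|\psi|+|\Delta\psi|\lec1$ in a disk $B(x_0,r_0)$ of a fixed radius. For $|x-x_0|\le\rho\le r_0/4$ we have
\begin{equation}\label{expansion}
\nabla^\perp\psi(x)=\nabla^\perp\psi(x_0)+S\,\overline{(x-x_0)}+O(\rho),\qquad
S\coloneqq-\frac i{2\pi}\int_{2\rho<|y-x_0|<r_0}\frac{\Delta\psi(y)}{(\overline y-\overline{x_0})^2}\dd y.
\end{equation}
Indeed, up to a field with a bounded gradient in $B(x_0,r_0/2)$, the left-hand side is $\frac i{2\pi}\int_{B(x_0,r_0)}\Delta\psi(y)(\overline x-\overline y)^{-1}\dd y$. The region $|y-x_0|<2\rho$ contributes $O(\rho)$. In the remaining region we expand the kernel at $x_0$ to the first order, and the error $O(\rho^2|y-x_0|^{-3})$ integrates to $O(\rho)$.

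\begin{lemma}[Strain estimate]\label{Lstrain}
Let $v$ be $\sigma$-admissible. Then $|v|\lec1$. For each $x_0\in\overline\Omega$ and each small $\rho$ there is $S\in\CC$ such that
\[
|S|\le\kappa\log\frac1\rho+C\qquad\text{and}\qquad v(x)=v(x_0)+S\,\overline{(x-x_0)}+O(\rho)\quad\text{for }x\in\overline\Omega,\ |x-x_0|\le\rho.
\]
\end{lemma}

\begin{proof}
Let $c$ be the midpoint of $I$, and solve $\Delta\psi=\omega-c$ with $\psi=0$ on $\p\Omega$. The field $v-\nabla^\perp\psi$ has constant vorticity and bounded circulations. It thus lies in a bounded subset of a finite-dimensional space of smooth fields, and it contributes only to the error.

We extend $\psi$ across $\p\Omega$ by $\psi(y)=-\psi(y^*)$. The extension is $C^1$. Since the conformal factor of the reflection is $1$ on $\p\Omega$, we have $|\Delta\psi(y)|\le\frac{\pi\kappa}2(1+C|y-x_0|)$. We apply \eqref{expansion}. For any $\lambda\in\CC$ with $|\lambda|=1$,
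\[
\re(\lambda S)\le\frac1{2\pi}\cdot\frac{\pi\kappa}2\int_0^{2\pi}|\cos2\vartheta|\dd\vartheta\int_{2\rho}^{r_0}\frac{1+Cs}s\dd s\le\kappa\log\frac1\rho+C.\qedhere
\]
\end{proof}

\subsection{The complex velocity}

\begin{lemma}[Extension of the velocity]\label{Lextension}
Let $v$ be $\sigma$-admissible, let $3\sigma\le\tau\le1$, and assume that $\gamma\coloneqq\tau^{-1}\|g\|_{A(\tau;\p\Omega)}<\infty$. Then $u=v+u_g$ has an extension $U$ to $D(\sigma)$, and
\begin{equation}\label{Uapprox}
U(z,w)=O\bigl(N(z,w)+\gamma\bigr)+
\begin{cases}
v(w),&w\in\overline\Omega,\\
-\nu(w^*)^2\,\overline{v(w^*)},&w\notin\overline\Omega.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
With the integrals taken inside the slices, we define
\begin{equation}\label{Uin}
U(z,w)\coloneqq u(w)+\frac i2\int_w^zW(\zeta,w)\dd\zeta\qquad\text{for }w\in\overline\Omega.
\end{equation}
This function is holomorphic in $z$, and $\p_wU=\frac i2\omega(w)-\frac i2W(w,w)=0$ for $w\in\Omega$. Denoting by $\tilde g$ an extension of $g$, we next define
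\begin{equation}\label{Uout}
U(z,w)\coloneqq2\nu(w^*)\tilde g(w^*,w)-\nu(w^*)^2\,\overline{U(w,w^*)}+\frac i2\int_{w^*}^zW(\zeta,w)\dd\zeta\qquad\text{for }w\notin\overline\Omega.
\end{equation}
Here $U(w,w^*)$ is given by \eqref{Uin}, which is legitimate since $N(w,w^*)=\phi(w)\le N(z,w)$. Each term in \eqref{Uout} is holomorphic in $(z,\overline w)$. The two formulas agree when $w\in\p\Omega$, because $u\cdot\nn=g$ is equivalent to $u=2g\nn-\nn^2\overline u$. By Morera's theorem, $U$ is holomorphic in $(z,\overline w)$ on all of $D(\sigma)$.

The paths of integration can be chosen of length $O(N(z,w))$, and $\|u_g\|_{L^\infty}\lec\|g\|_{C^1(\p\Omega)}\lec\gamma$. This gives \eqref{Uapprox}.
\end{proof}

The extension of $u\cdot\nabla=u\,\p_z+\overline u\,\p_{\overline z}$ is $U(z,w)\p_z+\overline{U(w,z)}\,\p_{\overline w}$. The complex trajectories therefore solve
\begin{equation}\label{complexflow}
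\dot z=U(z,w),\qquad\dot w=U(w,z).
\end{equation}

\begin{lemma}[Complex trajectories]\label{Ltraj}
Assume that the hypotheses of Lemma~\ref{Lextension} hold at almost every time. Along any solution of \eqref{complexflow} in $D(\sigma)$, the function $N=N(z,w)$ satisfies
\begin{equation}\label{Ndot}
|\dot N|\le N\Bigl(\kappa\log\frac1N+C_*\Bigr)+C_*\gamma\qquad\text{almost everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $N>0$, since $\dot N=0$ almost everywhere on $\{N=0\}$. At almost every time, $\dot N$ is the derivative of any of the three functions that attains the maximum defining $N$.

If $\dist(w,\p\Omega)>4N$, then $z,w\in\Omega$ and $N=|z-w|/2$. In this case \eqref{Ndot} follows from \eqref{Uapprox} and Lemma~\ref{Lstrain} with $x_0=w$ and $\rho=2N$.

Otherwise, let $x_0\in\p\Omega$ be closest to $w$. After a rigid motion, $x_0=0$ and $\nn(0)=-i$. The points $z,w,z^*,w^*$ lie in $B(0,7N)$, and we take $S$ from Lemma~\ref{Lstrain} with $\rho=7N$. Since $v$ is tangent to $\p\Omega$, the number $v(0)$ is real, and $\im v(x)=O(N)$ at a boundary point $x=N+O(N^2)$. The expansion at this point shows that $\im S=O(1)$. Also, $\nu(w^*)^2=-1+O(N)$ and $w^*=\overline w+O(N^2)$. Both cases of \eqref{Uapprox} thus reduce to
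\begin{equation}\label{Ulinear}
U(z,w)=v(0)+(\re S)\,\overline w+O(N+\gamma).
\end{equation}
The same formula holds with $z$ and $w$ exchanged. Hence $|\dot z-\dot w|\le|S||z-w|+C(N+\gamma)$, which gives \eqref{Ndot} if $N=|z-w|/2$.

By symmetry, it remains to consider $N=\phi_\Gamma(z)$. We claim that $|\phi(w)|\le N+O(N^2)$. This is clear if $\Gamma=\p\Omega$. If $\Gamma=\overline\Omega$, then
\[
N\ge\phi(w)\ge\phi(z)-(1+CN)|z-w|\ge-N-CN^2.
\]
Therefore $|\im w|\le N+O(N^2)$. As $\nabla\phi(z)=-i+O(N)$, we obtain from \eqref{Ulinear}
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\phi(z)\Bigr|\le|S||\im w|+C(N+\gamma)\le|S|N+C(N+\gamma),
\]
and \eqref{Ndot} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Let $f(t)\coloneqq\tau^{-3}\|g\|_{A(\tau;\p\Omega)}$, so that $\int_0^\infty f\le1$ and $\gamma=\tau^2f$. We may assume that $C_*\ge\kappa$. Define
\[
\sigma(t)\coloneqq e^{B(t)}\tau(t)^2,\qquad B(t)\coloneqq C_*\int_t^\infty e^{\kappa(t-t')}(1+f(t'))\dd t'.
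\]
Then $1\le B\le C_*(1+\kappa^{-1})$. We choose $\tau_0\le r$ so small that $2\tau^2\le\sigma\le\tau/3$, that the preceding lemmas apply, and that $\omega_0$ takes values in $I$ on $\Omega_0$, where $\Omega_t\coloneqq\{\phi<\sigma(t)\}$. From $\dot B=\kappa B-C_*(1+f)$ and \eqref{fluxcond} we get
\begin{equation}\label{sigmadot}
-\dot\sigma\ge\sigma\Bigl(\kappa\log\frac1\sigma+C_*\Bigr)+C_*\gamma.
\end{equation}

Fix $T>0$, and let $\mathcal K$ be the set of all $v\in C([0,T];L^2)$ such that $v(t)$ is $\sigma(t)$-admissible for every $t$. It is convex and contains $v\equiv v_0$. It is closed by Montel's theorem and because admissible fields are bounded in $W^{1,q}$.

Let $v\in\mathcal K$ and $u=v+u_g$. By \eqref{Ndot} and \eqref{sigmadot}, the difference $\sigma-N$ is nonincreasing along a complex trajectory, as long as it is positive. Hence every point of $D(\sigma(t))$ can be traced back to time $0$, and we obtain a map $\Phi_t\colon D(\sigma(t))\to D(\sigma(0))$ which is holomorphic in the coordinates $(z,\overline w)$.

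On the diagonal, \eqref{complexflow} is the flow of the real field $u$, continued to $\Omega_t$ by $U(x,x)$. This field is divergence-free and locally log-Lipschitz, with bounds integrable in time. A real backward trajectory which reaches $\p\Omega$ has $N=0$ at that moment, and so the preceding paragraph applies to it. Thus $\Phi_t$ also defines an injective area-preserving map $\Omega_t\to\Omega_0$. We set
\[
\omega^+(t)\coloneqq\omega_0\circ\Phi_t,\qquad v^+(t)\coloneqq v_0-\int_0^t\PP(\omega^+u^\perp)\dd t'.
\]
Since $\p_t\omega^++\nabla\cdot(\omega^+u)=0$, we have $\curl v^+=\omega^+$. This function takes values in $I$. If $W_0$ is the extension of $\omega_0$, then $W_0\circ\Phi_t$ is an extension of $\omega^+(t)$ to $D(\sigma(t))$, and it is bounded by $M_0$. Finally, gradients have no circulation, and the tangential component of $u^\perp$ on $\p\Omega$ is $\pm g$. The circulations of $v^+$ thus differ from those of $v_0$ by at most $M_0\int_0^T\!\int_{\p\Omega}|g|\le M_0|\p\Omega|$. We conclude that $v^+\in\mathcal K$.

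The fields $v^+$ are bounded in $W^{1,q}$, and $\|\p_tv^+\|_{L^2}\lec1+\gamma$. They therefore form a precompact subset of $\mathcal K$. To check that $v\mapsto v^+$ is continuous, let $v_n\to v$ in $\mathcal K$. For each $t$, the fields $v_n(t)$ converge uniformly, and the extensions $W_n(t)$ converge locally uniformly by Vitali's theorem. By \eqref{Uin} and \eqref{Uout}, so do the $U_n(t)$. Hence $\Phi_t^n\to\Phi_t$ pointwise in $\Omega$. These maps preserve area, and approximating $\omega_0$ in $L^2$ by continuous functions gives $\omega_n^+(t)\to\omega^+(t)$ in $L^2$. By dominated convergence, $v_n^+\to v^+$.

Schauder's theorem now provides a fixed point, which is a solution on $[0,T]$. Since $\Gamma^{\tau^2}\subset D(\sigma)$, it satisfies the bound in \eqref{globalbound} with a constant independent of $T$; for $v$ we use Lemma~\ref{Lextension} with $g=0$. A solution with bounded vorticity satisfies $\|\nabla v\|_{L^k}\le Ck$ for $k\ge2$, see~\cite{Y1}. Proposition~\ref{Punique} with $\Gamma=\p\Omega$ thus gives uniqueness, and the solutions for different $T$ define a global one.\qed

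\section{Optimality in the periodic channel}\label{sec_sharp}

In this last section we prove Theorem~\ref{T3}. Both parts reduce to a statement about flows in the square $Q\coloneqq(0,1)^2$.

\subsection{The hyperbolic flow}
As in~\cite{KS}, we follow a region of large vorticity as it approaches a corner. To obtain the exact rate, we let the aperture of the region grow with the logarithm of the scale.

\begin{prop}[Approach to the corner]\label{Pcorner}
There is $a_0\in(0,\frac18)$ with the following property. Let $\alpha\in[\frac12,1]$, $\kappa=2\alpha/\pi$, and $0\le\mu\in L^1(0,T)$. Let $\omega\colon[0,T]\times Q\to[0,1]$ be weakly continuous in time and transported by the flow of $v+(0,-\mu)$, where
\[
v=\nabla^\perp\psi,\qquad\Delta\psi=\omega\ \text{ in }Q,\qquad\psi=0\ \text{ on }\p Q.
\]
Assume that $\omega(0)\ge\alpha$ for $a_0<x_2<\frac18$. Then there are $T'\in(0,T]$ and an absolutely continuous function $a\colon[0,T')\to(0,a_0]$ such that
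\begin{equation}\label{abound}
\dot a\le-\mu,\qquad a(t)\le\exp(-e^{\kappa t}),
\end{equation}
and $\omega(t)\ge\alpha$ on an open set whose closure contains $(0,a(t))$. Either $T'=T$, or $a(t)\to0$ as $t\to T'$.
\end{prop}

\begin{proof}
Let
\[
\lambda(h)=\lambda(t,h)\coloneqq\frac4\pi\int_{Q\cap\{y_2>h\}}\frac{y_1y_2}{|y|^4}\,\omega(t,y)\dd y\ge0.
\]
This function is continuous, and locally Lipschitz in $h>0$. We reflect $\psi$ oddly in both variables and apply \eqref{expansion} with $x_0=0$, $r_0=1$, and $\rho=|x|\le\frac14$. Then $S$ is given by the same integral as $\lambda$, taken over $Q\cap\{2|x|<|y|<1\}$. If $0\le x_1\le kx_2$, where $k\ge1$, it differs from $\lambda(x_2)$ by $O(1+\log k)$. For such $x$ we get, with an absolute constant $C_0$,
\begin{equation}\label{key}
|v_2+\lambda(x_2)x_2|\le C_0kx_2,\qquad\text{and}\qquad|v_1-\lambda(x_2)x_1|\le C_0kx_1\ \text{ if }x_1\ge x_2.
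\end{equation}

Set $k(L)\coloneqq(1+L)^{2/3}$. Since $\kappa\in[1/\pi,2/\pi]$, there is an absolute constant $C_1\ge C_0+1$ such that
\begin{equation}\label{C1}
\kappa(L-4)-2C_0k(L)+\frac{2C_1}{3(1+L)}\ge1\qquad\text{for all }L\ge0.
\end{equation}
We define $a(t)$, $b(t)$, and $\ell\coloneqq\log(b/a)$ by $a(0)=a_0$, $b(0)=\frac18$, and
\[
\dot a=-\bigl(\lambda(a)-C_0k(\ell)-1\bigr)a-\mu,\qquad\dot b=-\bigl(\lambda(b)+C_1\bigr)b-\mu.
\]
Consider the region
\[
R(t)\coloneqq\bigl\{a<x_2<b,\ 0<x_1<k(L)x_2\bigr\},\qquad L\coloneqq\log(b/x_2),
\]
which is contained in $(0,b)^2$. Suppose that $\omega(t)\ge\alpha$ on $R(t)$, as is the case for $t=0$. Integrating first in $y_1$, we find
\begin{equation}\label{gain}
\lambda(h)-\lambda(b)\ge\kappa\int_0^{\log(b/h)}\frac{k(L)^2}{1+k(L)^2}\dd L\ge\kappa\Bigl(\log\frac bh-3\Bigr),\qquad a\le h\le b.
\end{equation}

We now use a continuity argument. Assume that on $[0,t_1]$ we have $a>0$, $\ell\ge1$, and that the left-hand side of \eqref{gain} is at least $\kappa(\log(b/h)-4)$. We check that no trajectory enters $R(t)$ during this time. The axis $x_1=0$ is invariant. By \eqref{key}, we have $\frac{\mathrm d}{\mathrm dt}(x_2-a)\le-a$ on the lower side and $\frac{\mathrm d}{\mathrm dt}(x_2-b)\ge b$ on the upper side. On the curved side, with $j\coloneqq\frac2{3(1+L)}\in(0,1)$, the bounds \eqref{key} and \eqref{C1} give
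\[
\frac{\mathrm d}{\mathrm dt}\log\frac{x_1}{k(L)x_2}
=\frac{\dot x_1}{x_1}-(1-j)\frac{\dot x_2}{x_2}-j\frac{\dot b}b
\ge\lambda(x_2)-2C_0k(L)+jC_1\ge1.
\]
In these three inequalities the terms with $\mu$ either cancel or have a favorable sign, and the other terms are continuous. The signs therefore persist near the respective sides, and backward trajectories from $R(t)$ end in $R(0)$. Hence $\omega(t)\ge\alpha$ on $R(t)$, and \eqref{gain} holds on $[0,t_1]$.

Moreover, for an absolute constant $C_2$,
\[
\dot\ell=\lambda(a)-\lambda(b)-C_0k(\ell)-1-C_1+\mu\Bigl(\frac1a-\frac1b\Bigr)\ge\kappa\bigl(\ell-C_2\ell^{2/3}\bigr).
\]
It follows that $\ell(t)^{1/3}-C_2\ge(\ell(0)^{1/3}-C_2)e^{\kappa t/3}$. We choose $a_0$ so small that $\ell(0)^{1/3}\ge C_2+1$, and that $\kappa(L-3)\ge C_0k(L)+1$ for all $L\ge\ell(0)$. Then $\ell(t)\ge\max\{\ell(0),e^{\kappa t}\}$, and \eqref{abound} follows. The assumptions on $\ell$ and $\lambda$ have been strictly improved, so the argument continues until $t=T$ or until $a$ reaches $0$.
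\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
In both parts we take $\omega_0$ odd in $x_1$ and $v_0=\nabla^\perp\psi_0$, where $\Delta\psi_0=\omega_0$ and $\psi_0=0$ on $\p\Omega$. The data are invariant under the reflection $x_1\mapsto-x_1$, and by Proposition~\ref{Punique} so is the solution. Thus $v_1$ is odd in $x_1$, and $v=\nabla^\perp\psi$ with $\psi=0$ on $\p Q$.

For (i), let $\omega_0=\operatorname{sgn}(\sin\pi x_1)$ for $a_0<x_2<\frac12$, and $\omega_0=0$ otherwise. Here $u_g=(0,-\mu)$. Consider a solution on $[0,T]$ with $\sup_t\|v\|_{A(r;\p\Omega)}<\infty$, where we may assume that $r<a_0$. In the two-sided $r$-neighborhood of $\p\Omega$, the analytic continuation of $\omega$ is transported with speed at most $C+\mu$. If it vanishes there at some time, then it vanishes in the $r/2$-neighborhood for a fixed additional time, and hence, by analyticity, in the $r$-neighborhood. It therefore vanishes there on all of $[0,T]$.

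Consequently, $\omega$ is transported inside $\Omega$, and $0\le\omega\le1$ in $Q$. We apply Proposition~\ref{Pcorner} with $\alpha=1$. Since $(0,a(t))$ belongs to the support of $\omega(t)$, we have $a\ge r$ and $T'=T$. Now \eqref{abound} gives
\[
\int_t^T\mu\le a(t)\le\exp(-e^{2t/\pi}),
\]
which is \eqref{necessary}.

For (ii), we may assume that $\alpha\coloneqq\pi\kappa'/2\in[\frac12,1)$. Let $\omega_0=-P(\sin\pi x_1)$, where $P$ is an odd polynomial with $0\le P\le1$ on $[0,1]$ and $P\ge\alpha$ on $[\sin\pi a_0,1]$. Since $\omega_0$ has finitely many Fourier modes, $v_0$ is analytic on $\TT\times\R$. By Theorem~\ref{T2}, the solution with $g=0$ is global and analytic on $\overline\Omega$.

The function $-\omega(t,x_2,x_1)$ satisfies the assumptions of Proposition~\ref{Pcorner} with $\mu=0$, for every $T$. Hence $|\omega(t,a(t),0)|\ge\frac12$, while $\omega(t,0,0)=0$. In particular, $a$ does not reach $0$ in finite time. By the Cauchy inequality,
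\[
\frac1r\|\omega(t)\|_{A(r;\p\Omega)}\ge\max_{\p\Omega}|\p_1\omega(t)|\ge\frac1{2a(t)}\ge\frac12\exp(e^{\kappa't}),
\]
and the proof is complete.\qed

\begin{remark}[Reversing the flux]
In (i) the analyticity is lost at the outflow wall, where Theorem~\ref{T1} does not require it. The example is nevertheless also an obstruction to analyticity at the inflow.

Suppose that the maximal time $T_*$ in (i) is finite. Up to this time, $\omega$ takes only the values $0$ and $\pm1$. Its support stays away from the upper wall, since $\mu\ge0$ and $v$ is log-Lipschitz and tangent to $\p\Omega$. If $\omega(T_*)$ were analytic near the lower wall, it would vanish there, being odd. It would then vanish in a fixed neighborhood of $\p\Omega$ on $[0,T_*]$, and Theorem~\ref{T2}, with the flux cut off after a short time, would continue the solution. Thus $\omega(T_*)$ is not analytic near the lower wall.

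If we change the sign of $\mu$ at $T_*$, the size of the flux is unchanged and this wall becomes the inflow boundary. For this flux, the solution has no continuation that is analytic near the inflow set.
\end{remark}

\begin{thebibliography}{AKM}

\bibitem[AKM]{AKM} S.~N.~Antontsev, A.~V.~Kazhikhov, and V.~N.~Monakhov, \emph{Boundary value problems in mechanics of nonhomogeneous fluids}, North-Holland, Amsterdam, 1990.

\bibitem[A]{A} K.~Asano, \emph{A note on the abstract Cauchy--Kowalewski theorem}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{64} (1988), 102--105.

\bibitem[BB]{BB} C.~Bardos and S.~Benachour, \emph{Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 647--687.

\bibitem[BBZ]{BBZ} C.~Bardos, S.~Benachour, and M.~Zerner, \emph{Analyticit\'e des solutions p\'eriodiques de l'\'equation d'Euler en deux dimensions}, C. R. Acad. Sci. Paris S\'er. A \textbf{282} (1976), 995--998.

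\bibitem[BoB]{BoB} J.~P.~Bourguignon and H.~Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. \textbf{15} (1974), 341--363.

\bibitem[GKM]{GKM} G.-M.~Gie, J.~P.~Kelliher, and A.~L.~Mazzucato, \emph{The 3D Euler equations with inflow, outflow and vorticity boundary conditions}, arXiv:2203.15180.

\bibitem[KS]{KS} A.~Kiselev and V.~\v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. (2) \textbf{180} (2014), 1205--1220.

\bibitem[KLS]{KLS} I.~Kukavica, M.~C.~Lombardo, and M.~Sammartino, \emph{On the local analyticity for the Euler equations}, arXiv:2502.00427.

\bibitem[KOS]{KOS} I.~Kukavica, W.~O\.za\'nski, and M.~Sammartino, \emph{The inviscid inflow-outflow problem via analyticity}, Arch. Ration. Mech. Anal. \textbf{249} (2025), Paper No.~27; arXiv:2310.20439.

\bibitem[KOX]{KOX} I.~Kukavica, W.~O\.za\'nski, and Q.~Xu, \emph{Gevrey instability in the inviscid inflow-outflow problem}, arXiv:2607.04604.

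\bibitem[LB]{LB} D.~Le~Bail, \emph{Analyticit\'e locale pour les solutions de l'\'equation d'Euler}, Arch. Rational Mech. Anal. \textbf{95} (1986), 117--136.

\bibitem[L]{L} H.~Lewy, \emph{On the reflection laws of second order differential equations in two independent variables}, Bull. Amer. Math. Soc. \textbf{65} (1959), 37--58.

\bibitem[MN]{MN} C.~B.~Morrey, Jr. and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem[V]{V} I.~N.~Vekua, \emph{New methods for solving elliptic equations}, North-Holland, Amsterdam, 1967.

\bibitem[Y1]{Y1} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

\bibitem[Y2]{Y2} V.~I.~Yudovich, \emph{A two-dimensional non-stationary problem on the flow of an ideal incompressible fluid through a given region}, Mat. Sb. (N.S.) \textbf{64} (1964), 562--588.

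\bibitem[Z]{Z} A.~Zlato\v s, \emph{Maximal double-exponential growth for the Euler equation on the half-plane}, arXiv:2507.04198.

\end{thebibliography}

\end{document}
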